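\documentclass[10pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}

\newcommand\bE{\mathbb{E}}
\newcommand\bH{\mathbb{H}}
\newcommand\bL{\mathbb{L}}
\newcommand\bM{\mathbb{M}}
\newcommand\bP{\mathbb{P}}
\newcommand\bR{\mathbb{R}}
\newcommand\bX{\mathbb{X}}
\newcommand\bZ{\mathbb{Z}}
\newcommand\fL{\mathbf{L}}
\newcommand\cA{\mathcal{A}}
\newcommand\cC{\mathcal{C}}
\newcommand\cL{\mathcal{L}}
\newcommand\cM{\mathcal{M}}
\renewcommand\Re{\operatorname{Re}}
\renewcommand\Im{\operatorname{Im}}

\begin{document}

\title[Kinetic equations with general L\'evy operators]{Weighted mixed-norm estimates for kinetic equations with general L\'evy operators}
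\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove maximal regularity for the kinetic equation
\[
\partial_t^\alpha u+v\cdot\nabla_xu=Lu-\lambda u+f,\qquad \alpha\in(0,1],
\]
where $L$ is any L\'evy operator in $v$ that satisfies a sector condition. The operator may depend measurably on time, as long as its symbols remain comparable. No scaling and no comparison with a stable L\'evy measure is assumed. The estimates hold in mixed-norm spaces with Muckenhoupt weights in time, give the optimal gain of regularity in $x$, and have constants independent of the dimension. For stable-like kernels we also allow Muckenhoupt weights in $v$. As an application, we obtain an $L_p$ counterpart of the Schauder estimate of Imbert and Silvestre for kernels of Boltzmann type depending on $(t,x,v)$. The proof applies the direction-by-direction extension of Dong and Ryu to complex powers of the kinetic operator.
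\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the kinetic equation
\begin{equation}\label{eq_main}
Yu=Lu-\lambda u+f\quad\text{in }\bR\times\bR^d\times\bR^d,\qquad Y:=\partial_t^\alpha+v\cdot\nabla_x,
\end{equation}
for $u=u(t,x,v)$, where $\lambda>0$ and $\alpha\in(0,1]$. The principal case is $\alpha=1$. For $\alpha<1$ we set
\[
\partial_t^\alpha u(t):=\frac{\alpha}{\Gamma(1-\alpha)}\int_0^\infty\frac{u(t)-u(t-s)}{s^{1+\alpha}}\,ds,
\]
which is the Caputo derivative if $u=0$ for $t\le0$. At each time, $L=L_t$ is a L\'evy operator in the velocity variable:
\begin{equation}\label{eq_op}
L_tg(v)=a_t^{ij}D_{ij}g+b_t\cdot\nabla g+\int\big(g(v+w)-g(v)-1_{|w|\le1}w\cdot\nabla g(v)\big)\nu_t(dw).
\end{equation}
Here $a_t$ is a nonnegative symmetric matrix and $\nu_t$ is a L\'evy measure.

For $\alpha=1$, equation \eqref{eq_main} describes a particle whose velocity is driven by a L\'evy noise. It is also the linear model for the Boltzmann equation without cutoff \cite{IS22}. For $\alpha<1$, it is a force-free form of the fractional Klein--Kramers equation \cite{MK00}. The maximal regularity problem asks whether $Yu$ and $Lu$ are each as integrable as $f$, and how much regularity $u$ gains in $x$.

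For second-order operators and $\alpha=1$, the problem is well understood. See \cite{B02} for $L_2$ estimates and \cite{BCLP10,H26} for $L_p$ and anisotropic estimates. Dong and Yastrzhembskiy \cite{DY22} obtained mixed-norm estimates with Muckenhoupt weights in $t$ and $v$.

For nonlocal operators, the $L_2$ estimate is due to Alexandre \cite{A12}. The result closest to ours is that of Chen and Zhang \cite{CZ18}. They proved the $L_p$ estimate for $\alpha=1$ when $\nu_t$ lies between two nondegenerate symmetric $\sigma$-stable L\'evy measures. Stable operators with more general linear drifts are treated in \cite{HMP19}. For the fractional Laplacian, Niebel and Zacher \cite{NZ22} obtained $L_p(L_q)$ estimates with power weights in time, and Auscher and Niebel \cite{AN26} developed a full Sobolev scale. Niebel \cite{N22} treated H\"older continuous kernels comparable to $|w|^{-d-\sigma}$ for large $p$.

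The Schauder theory reaches further. Imbert and Silvestre \cite{IS21} ask only for coercivity and for the averaged bound
\begin{equation}\label{eq_IS}
\int_{B_R}|w|^2\nu(dw)\le NR^{2-\sigma},\qquad R>0.
\end{equation}
This generality is what the Boltzmann kernel requires. A measure satisfying \eqref{eq_IS} need not be dominated by any stable measure. Without the transport term, $L_p$ estimates for such measures were recently proved by Dong and Ryu \cite{DR25}, and weighted mixed-norm estimates for stable-like kernels can be found in \cite{DR26,CKP26}.

This leaves three questions which, as far as we know, have been open. Does the kinetic $L_p$ estimate hold in the class \eqref{eq_IS}? More generally, for which L\'evy operators does it hold? Do the weighted estimates of \cite{DY22} have a nonlocal analogue? The singular integral approach relies on a family of cylinders adapted to the Galilean group and to a scaling. A general L\'evy operator has no scaling, and for $\alpha<1$ the Galilean invariance is lost as well.

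We answer these questions as follows. Suppose that the symbol $\psi_t$ of $L_t$ satisfies
\[
\delta\psi\le\Re\psi_t\le|\psi_t|\le\delta^{-1}\psi
\]
for some real L\'evy symbol $\psi$. Theorem \ref{thm_main} gives unique solvability and the estimate
\[
\|Yu\|+\|Lu\|+\lambda\|u\|\le N\|f\|
\]
in $L_p(\omega_1dt;L_r(dv;L_q(dx)))$, for all $p,q,r\in(1,\infty)$ and $\omega_1\in A_p$, together with the optimal regularity in $x$. The constant depends neither on $\psi$ nor on $d$. The latter appears to be new even for $L=\Delta_v$. For $\alpha=1$ and time-independent $L$, the condition on the symbol is also necessary. Theorem \ref{thm_weight} adds Muckenhoupt weights in $v$ for stable-like kernels. Theorem \ref{thm_var} treats measures in the class \eqref{eq_IS} that are measurable in $t$, uniformly continuous in $x$, and H\"older continuous in $v$. We do not treat the nonlinear Boltzmann equation, or kernels that are only VMO in $(x,v)$.

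Our starting point is the direction-by-direction extension of Dong and Ryu \cite{DR26}. One views a function of several variables as a Banach space valued function of one of them, and changes the exponent and the weight in that variable alone. Each step then meets only one nonlocal tail. In \cite{DR26}, this is applied to $(-\Delta)^{\sigma/2}u$, and it is essential that $(-\Delta)^{\sigma/2}$ commutes with the equation. That fails here because of the transport term.

We therefore apply the extension to the powers $(\lambda+Y-L)^{-z}$ with $\Re z$ close to zero, which do commute with the equation. Hypoellipticity is used only in $L_2$, where we bound $(\lambda-L)^z(\lambda+Y-L)^{-z}$ for arbitrarily large $\Re z$. This bound rests on a simple fact: on every segment, the maximum of a real L\'evy symbol is at most $30$ times its average. Complex interpolation then gives the estimate at $z=1$.

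The other tools are borrowed. We use the transference method of Coifman and Weiss \cite{CW77}, the semigroup approximations of Duong and McIntosh \cite{DM99}, and a level set argument in the form given by Auscher and Martell \cite{AM07}. Interpolation against imaginary powers is classical; see \cite{AB07} for its use with Schr\"odinger operators.

Section \ref{sec_main} contains the assumptions and the main theorems. The $L_2$ estimate is proved in Section \ref{sec_L2}, and the extensions in $t$ and $v$ are carried out in Section \ref{sec_ext}. Sections \ref{sec_proof} and \ref{sec_var} complete the proofs. Appendix \ref{sec_app} contains two kernel bounds and the optimality statements.

We end with some notation. Functions are complex valued, and $B_R(y)$ is the open ball with center $y$ and radius $R$, with $B_R:=B_R(0)$. The Fourier transform in $(x,v)$ is written $\hat u(t,k,\eta)$. The uncentered maximal operator is $\bM$, and $\bM_t,\bM_v$ act in the indicated variable. The Muckenhoupt characteristic of a weight is $[\omega]_{A_p}$. The constant $N$ may change from line to line.

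\section{Main results}\label{sec_main}

The symbol $\psi$ of a L\'evy operator $L$ is defined by $Le^{i\eta\cdot v}=-\psi(\eta)e^{i\eta\cdot v}$. We call such functions L\'evy symbols. They are continuous, $\Re\psi\ge0$, $\psi(-\eta)=\overline{\psi(\eta)}$, and $|\psi|^{1/2}$ is subadditive (see \cite{J01}). Moreover, the coefficients in \eqref{eq_op} satisfy
\begin{equation}\label{eq_triplet}
|a|+|b|+\int\min\{1,|w|^2\}\,\nu(dw)\le N(d)\sup_{|\eta|\le1}|\psi(\eta)|.
\end{equation}
Indeed, averaging $\Re\psi$ over $B_1$ bounds $a$ and $\nu$, and then $\Im\psi$ bounds $b$. Time-dependent symbols are always assumed to be Borel in $(t,\eta)$. We fix $\delta\in(0,1]$.

\begin{assumption}\label{as_gen}
There is a real L\'evy symbol $\psi$ such that the symbol $\psi_t$ of $L_t$ satisfies
\[
\Re\psi_t(\eta)\ge\delta\psi(\eta),\qquad|\psi_t(\eta)|\le\delta^{-1}\psi(\eta)\qquad\text{for all }t,\eta.
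\]
\end{assumption}

Every time-independent symmetric L\'evy operator satisfies this with $\delta=1$. Examples are $\Delta-(-\Delta)^{\sigma/2}$, $-\log(1-\Delta)$, $-\sum_i(-D_{ii})^{\sigma_i/2}$, and operators with symmetric atomic L\'evy measures. Weights in $v$ require a pointwise bound on the kernel; compare the counterexamples in \cite{DR25}.

\begin{assumption}\label{as_stable}
Assumption \ref{as_gen} holds with $\psi(\eta)=|\eta|^\sigma$ for some $\sigma\in(0,2]$, and $\nu_t(dw)\le(2-\sigma)\delta^{-1}|w|^{-d-\sigma}dw$.
\end{assumption}

The gain of regularity in $x$ is measured by
\[
\Psi(k):=\inf_{\tau>0}\frac1\tau\Big(1+\int_0^\tau\psi(sk)\,ds\Big).
\]
If $\psi(\eta)=|\eta|^\sigma$, then $\Psi(k)=c_\sigma|k|^{\sigma/(1+\sigma)}$ with $1/3\le c_\sigma\le2$.

Let $p,q,r\in(1,\infty)$, $\omega_1\in A_p(\bR)$, and $\omega_2\in A_r(\bR^d)$. We define
\begin{align*}
\bL_{p,r,q,\omega}&:=L_p\big(\bR,\omega_1dt;L_r(\bR^d,\omega_2dv;L_q(\bR^d,dx))\big),\\
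\fL_{r,p,q,\omega}&:=L_r\big(\bR^d,\omega_2dv;L_p(\bR,\omega_1dt;L_q(\bR^d,dx))\big).
\end{align*}
Following \cite{DR26}, we call the second one the odd space. The set $C_c^\infty=C_c^\infty(\bR^{1+2d})$ is dense in both, and their duals are spaces of the same type. Operators act on these spaces in the weak sense. Thus $u$ is a solution of \eqref{eq_main} if
\[
\int u\,(Y^*-L^*+\lambda)\varphi=\int f\varphi\qquad\text{for all }\varphi\in C_c^\infty,
\]
where $*$ denotes the formal transpose.

We freely use the weighted maximal theorem and the reverse H\"older inequality \cite{G14}. We also use Rubio de Francia extrapolation in the form of \cite[Theorem 2.5]{DK18}. It states that, given $p_0,p\in(1,\infty)$ and $K_0$, there is $K_1$ with the following property. If $\|F\|_{L_{p_0}(\omega)}\le N\|G\|_{L_{p_0}(\omega)}$ whenever $[\omega]_{A_{p_0}}\le K_1$, then the same inequality holds in $L_p(\omega)$, with a fixed multiple of $N$, whenever $[\omega]_{A_p}\le K_0$.

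Our first theorem covers general L\'evy operators.

\begin{theorem}\label{thm_main}
Let $0<\alpha_0\le\alpha\le1$, $\lambda>0$, $p,q,r\in(1,\infty)$, $[\omega_1]_{A_p}\le K_0$, $\omega_2=1$, and $\bX:=\bL_{p,r,q,\omega}$. Let $L$ satisfy Assumption \ref{as_gen}. Let $\cL=\cL_t$ and $\cM$ be L\'evy operators in $v$ and in $x$, respectively, whose symbols satisfy
\[
|\ell_t(\eta)|\le\delta^{-1}\psi(\eta),\qquad|m(k)|\le\delta^{-1}\Psi(k).
\]
Then for every $f\in\bX$, equation \eqref{eq_main} has a unique solution $u\in\bX$, and
\begin{equation}\label{est_main}
\|Yu\|_{\bX}+\|\cL u\|_{\bX}+\|\cM u\|_{\bX}+\lambda\|u\|_{\bX}\le N\|f\|_{\bX},
\end{equation}
where $N=N(p,q,r,K_0,\delta,\alpha_0)$. If $f=0$ for $t<0$, then $u=0$ for $t<0$.
\end{theorem}

The second theorem allows weights in both $t$ and $v$, in either order of integration.

\begin{theorem}\label{thm_weight}
Let $0<\alpha_0\le\alpha\le1$, $0<\sigma_0\le\sigma\le2$, $\lambda>0$, $p,q,r\in(1,\infty)$, and $[\omega_1]_{A_p},[\omega_2]_{A_r}\le K_0$. Let both $L$ and $\cL$ satisfy Assumption \ref{as_stable}, and let $\cM:=-(-\Delta_x)^{\sigma/(2+2\sigma)}$. Then the conclusions of Theorem \ref{thm_main} hold for $\bX=\bL_{p,r,q,\omega}$ and for $\bX=\fL_{r,p,q,\omega}$, with $N=N(d,p,q,r,K_0,\delta,\alpha_0,\sigma_0)$.
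\end{theorem}

We turn to kernels depending on $(t,x,v)$. Let $\sigma\in(0,2)$ and $\Lambda:=(-\Delta_v)^{\sigma/2}$. For a symmetric signed Radon measure $\mu$ on $\bR^d\setminus\{0\}$, put
\begin{gather*}
L^\mu g(v):=\frac12\int\big(g(v+w)+g(v-w)-2g(v)\big)\mu(dw),\\
[\mu]_a:=\sup_{R>0}R^{\sigma-2}\int_{B_R}|w|^2|\mu|(dw),\qquad
[\mu]_b:=\inf\{C:|\mu|(dw)\le C|w|^{-d-\sigma}dw\}.
\end{gather*}
Below, $[\,\cdot\,]$ stands for one of these two quantities.

\begin{assumption}\label{as_var}
The measures $\nu_{t,x,v}$ are nonnegative, symmetric, and Borel in $(t,x,v)$. There are $\vartheta\in(0,\min\{1,\sigma\}]$ and a nondecreasing function $\varpi$ with $\varpi(0+)=0$ such that
\begin{gather*}
[\nu_{t,x,v}]\le\delta^{-1},\qquad\int(1-\cos(\eta\cdot w))\,\nu_{t,x,v}(dw)\ge\delta|\eta|^\sigma,\\
[\nu_{t,x,v}-\nu_{t,x',v'}]\le\varpi(|x-x'|)+\delta^{-1}|v-v'|^\vartheta.
\end{gather*}
\end{assumption}

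With $[\,\cdot\,]_a$, this includes the kernels of \cite{IS21}, and it requires no regularity in $t$.

\begin{theorem}\label{thm_var}
Let $\alpha=1$, $p,q\in(1,\infty)$, and $[\omega_1]_{A_p}\le K_0$. Suppose that either
\begin{itemize}
\item[(a)] Assumption \ref{as_var} holds with $[\,\cdot\,]_a$, $q>d/\vartheta$, and $\omega_2=1$; or
\item[(b)] Assumption \ref{as_var} holds with $[\,\cdot\,]_b$, and $[\omega_2]_{A_q}\le K_0$.
\end{itemize}
Let $\bX:=\bL_{p,q,q,\omega}$ and $\bH:=\{u\in\bX:Yu,\Lambda u\in\bX\}$, with the graph norm. Then $L:=L^{\nu_{t,x,v}}$ extends uniquely from $C_c^\infty$ to a bounded operator from $\bH$ to $\bX$. There are $\lambda_0$ and $N$, depending only on $d,p,q,K_0,\delta,\sigma,\vartheta,\varpi$, such that for $\lambda\ge\lambda_0$ and $f\in\bX$, equation \eqref{eq_main} has a unique solution $u\in\bH$, and
\begin{equation}\label{est_var}
\|Yu\|_{\bX}+\|\Lambda u\|_{\bX}+\|(-\Delta_x)^{\sigma/(2+2\sigma)}u\|_{\bX}+\lambda\|u\|_{\bX}\le N\|f\|_{\bX}.
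\end{equation}
\end{theorem}

\begin{remark}
(i) Estimate \eqref{est_main} also holds for solutions $u\in\bX$ with $\lambda=0$. To see this, add $\lambda u$ to $f$ and let $\lambda\to0$.

(ii) The sector condition in Assumption \ref{as_gen} and the bound on $m$ are necessary, in the sense of Proposition \ref{prop_sharp}.

(iii) Case (a) needs some lower bound on $q$. Let $0\ne\zeta\in C_c^\infty(B_1)$ be even and nonnegative, and set
\[
\nu_v(dw):=\big(|w|^{-d-\sigma}+(1+|v|^2)^{-\sigma/2}(\zeta(w+v)+\zeta(w-v))\big)dw.
\]
This family is bounded and Lipschitz in $v$ with respect to $[\,\cdot\,]_a$. However, $L\zeta(v)\ge c|v|^{-\sigma}$ for $|v|>1$, so $L\zeta\notin L_q$ if $q\le d/\sigma$. In particular, the range in (a) is sharp when $\vartheta=\sigma\le1$.
\end{remark}

\section{Estimates in \texorpdfstring{$L_2$}{L2}}\label{sec_L2}

In this section, $L$ satisfies Assumption \ref{as_gen}. We first construct the semigroup associated with $L-Y$.

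Let $(S_\tau)_{\tau\ge0}$ be the subordinator with $\bE e^{-\rho S_\tau}=e^{-\tau\rho^\alpha}$. Thus $S_\tau=\tau$ if $\alpha=1$. Fix $t\in\bR$. Conditionally on $S$, let $V$ be a c\`adl\`ag process with independent increments such that $V_0=0$ and
\[
\bE\big[e^{i\eta\cdot(V_{\tau_2}-V_{\tau_1})}\,\big|\,S\big]=\exp\Big(-\int_{\tau_1}^{\tau_2}\psi_{t-S_s}(\eta)\,ds\Big);
\]
see \cite[Chapter 2]{S99}. By this formula, the conditional law of $V$ is measurable in $(t,S)$. Since $S$ has stationary independent increments,
\[
Z_\tau:=\Big(t-S_\tau,\ x-\int_0^\tau(v+V_s)\,ds,\ v+V_\tau\Big)
\]
is a time-homogeneous Markov process started at $(t,x,v)$. Hence $P_\tau f(t,x,v):=\bE f(Z_\tau)$ defines a semigroup. From the identity
\[
(\eta+\tau k)\cdot V_\tau-k\cdot\int_0^\tau V_s\,ds=\int_0^\tau(\eta+sk)\cdot dV_s
\]
we obtain
\begin{equation}\label{eq_fourier}
\widehat{P_\tau f}(t,k,\eta)=\bE\Big[\exp\Big(-\int_0^\tau\psi_{t-S_s}(\eta+sk)\,ds\Big)\hat f(t-S_\tau,k,\eta+\tau k)\Big].
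\end{equation}
For $\Re z>0$, define
\[
\kappa_z(\tau):=\frac{\lambda^z\tau^{z-1}e^{-\lambda\tau}}{\Gamma(z)}1_{\tau>0},\qquad J_z:=\int_0^\infty\kappa_z(\tau)P_\tau\,d\tau,\qquad R_\lambda:=\lambda^{-1}J_1.
\]
Formally, $J_z=\lambda^z(\lambda+Y-L)^{-z}$. We also set
\[
\Theta_\tau(k,\eta):=\lambda+\Psi(k)+\max_{0\le s\le\tau}\psi(\eta+sk),\qquad\tau\ge0.
\]
The goal of this section is the following estimate.

\begin{proposition}\label{prop_L2}
If $\gamma:=\Re z>0$ and $f\in L_2(\bR^{1+2d})$, then
\[
\big\|(\Theta_0/\lambda)^\gamma\,\widehat{J_zf}\big\|_{L_2}\le\frac{N(\gamma,\delta)}{|\Gamma(z)|}\|\hat f\|_{L_2},
\]
where $N(\gamma,\delta)$ is locally bounded in $\gamma\in(0,\infty)$.
\end{proposition}

\begin{lemma}\label{lem_avg}
Let $\psi$ be a real L\'evy symbol. Then for all $k,\eta\in\bR^d$ and $\tau>0$,
\[
\max_{0\le s\le\tau}\psi(\eta+sk)\le\frac{30}\tau\int_0^\tau\psi(\eta+sk)\,ds.
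\]
\end{lemma}

\begin{proof}
Write $\eta_s:=\eta+sk$. After reversing the segment if necessary, we may assume that the maximum is attained at some $s\le\tau/2$. We have $\eta_s=2\eta_{s+h}-\eta_{s+2h}$, and $\psi^{1/2}$ is even and subadditive. Therefore
\[
\psi(\eta_s)\le\big(2\psi(\eta_{s+h})^{1/2}+\psi(\eta_{s+2h})^{1/2}\big)^2\le5\psi(\eta_{s+h})+5\psi(\eta_{s+2h}).
\]
Now average over $h\in(0,\tau/4)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop_L2}]
Put $\Theta'_\tau:=\Theta_\tau-\Psi$. For $0\le s\le\tau$ we have $\psi(sk)\le2\psi(\eta+sk)+2\psi(\eta)\le4\Theta_\tau'$. Hence $\tau\Psi\le1+4\tau\Theta'_\tau$, and so $\tau\Theta_\tau\le1+5\tau\Theta'_\tau$. By Lemma \ref{lem_avg}, for every path of $S$,
\[
\lambda\tau+\Re\int_0^\tau\psi_{t-S_s}(\eta+sk)\,ds\ge\frac\delta{30}\tau\Theta_\tau'\ge c\,\tau\Theta_\tau-1,\qquad c:=\frac{\delta}{150}.
\]
Let $g(k,\eta):=\|\hat f(\cdot,k,\eta)\|_{L_2(\bR)}$ and $h(\rho):=\rho^\gamma e^{-c\rho}$. By \eqref{eq_fourier}, Minkowski's inequality, and $\Theta_0\le\Theta_\tau$,
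\begin{equation}\label{eq_schur}
(\Theta_0/\lambda)^\gamma\|\widehat{J_zf}(\cdot,k,\eta)\|_{L_2(\bR)}\le\frac{e}{|\Gamma(z)|}\int_0^\infty h\big(\tau\Theta_\tau(k,\eta)\big)\,g(k,\eta+\tau k)\,\frac{d\tau}\tau.
\end{equation}

Let $\phi$ be any positive nondecreasing function on $(0,\infty)$. Each set $\{\tau:2^j\le\tau\phi(\tau)<2^{j+1}\}$ has $d\tau/\tau$-measure at most $\log2$. Thus
\[
\int_0^\infty h(\tau\phi(\tau))\,\frac{d\tau}\tau\le\sum_{j\in\bZ}2^{(j+1)\gamma}e^{-c2^j}=:N_1.
\]
This applies to $\phi(\tau)=\Theta_\tau(k,\eta)$. It also applies to
\[
\phi(\tau)=\Theta_\tau(k,\eta-\tau k)=\lambda+\Psi(k)+\max_{0\le s\le\tau}\psi(\eta-sk).
\]
By the Cauchy--Schwarz inequality and the substitution $\eta\to\eta-\tau k$, the squared $L_2(dk\,d\eta)$-norm of the integral in \eqref{eq_schur} is therefore at most
\[
N_1\iint g(k,\eta)^2\int_0^\infty h\big(\tau\Theta_\tau(k,\eta-\tau k)\big)\frac{d\tau}\tau\,dk\,d\eta\le N_1^2\|\hat f\|_{L_2}^2.\qedhere
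\]
\end{proof}

\section{Extensions in the time and velocity directions}\label{sec_ext}

We refer to the settings of Theorems \ref{thm_main} and \ref{thm_weight} as Case I and Case II. In Case II we may assume $\delta\le1/3$, so that $|m|\le\delta^{-1}\Psi$ in both cases.

Let $A$ be either $1-\cL/\lambda$ or $1-\cM/\lambda$. Its symbol has real part at least $1$, and we define $A^z$ as the Fourier multiplier given by the principal power. In this section we prove the following bound, which is uniform as $\Re z\to0$.

\begin{proposition}\label{prop_power}
In Cases I and II, for $0<\Re z\le1$, the operators $J_z$ and $A^{-z}$ are bounded on $\bL_{p,r,q,\omega}$ with norms at most $Ne^{2|\Im z|}$. Here $N$ depends only on the parameters listed in the corresponding theorem.
\end{proposition}

The Fourier transform of $\kappa_z$ is $(1+i\xi/\lambda)^{-z}$. By this and Stirling's formula, there is an absolute constant $N$ such that, for $0<\Re z\le1$,
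\begin{equation}\label{eq_CZ}
\sup_{\xi}|\hat\kappa_z(\xi)|+\sup_{\tau>0}\big(\tau|\kappa_z(\tau)|+\tau^2|\kappa_z'(\tau)|\big)\le Ne^{2|\Im z|}.
\end{equation}

\subsection{The unweighted estimate}
The first step is the transference argument of \cite{CW77}.

\begin{lemma}\label{lem_transf}
Let $Z_\tau=(y_\tau,x+\xi_\tau)$ be a right-continuous time-homogeneous Markov process on $\bR^n\times\bR^d$ started at $(y,x)$, with transition operators $Q_\tau$. Assume that $(y_\tau,\xi_\tau)$ does not depend on $x$, and that $\int\bE F(y_\tau)\,dy=\int F\,dy$ for all $F\ge0$. Then for $0<\Re z\le1$, the norm of $\int_0^\infty\kappa_z(\tau)Q_\tau\,d\tau$ on $L_r(dy;L_q(dx))$ is at most $N(q,r)e^{2|\Im z|}$.
\end{lemma}

\begin{proof}
Write $\|\cdot\|$ for the norm of $L_r(dy;L_q(dx))$. By the hypotheses,
\begin{equation}\label{eq_iso}
\int\bE\|g(Z_s)\|_{L_q(dx)}^r\,dy=\|g\|^r,\qquad s\ge0.
\end{equation}
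For $\kappa\in L_1(0,\infty)$, let $T:=\int\kappa(\tau)Q_\tau\,d\tau$, and let $C_\kappa$ be the norm of $g\mapsto\int\kappa(\tau)g(\cdot+\tau)\,d\tau$ on $L_r(\bR;L_q)$. We claim that $\|T\|\le C_\kappa$. Both sides are continuous in $\kappa\in L_1$, so we may assume that $\kappa$ is supported in $[0,R]$.

By the Markov property, $Tf(Z_s)$ is the conditional expectation of $\int\kappa(\tau)f(Z_{s+\tau})\,d\tau$ given the path up to time $s$. Hence \eqref{eq_iso} and Jensen's inequality give, for $M>0$,
\begin{align*}
M\|Tf\|^r&\le\int\bE\int_0^M\Big\|\int_0^R\kappa(\tau)f(Z_{s+\tau})\,d\tau\Big\|_{L_q(dx)}^rds\,dy\\
&\le C_\kappa^r\int\bE\int_0^{M+R}\|f(Z_s)\|_{L_q(dx)}^r\,ds\,dy=C_\kappa^r(M+R)\|f\|^r.
\end{align*}
Letting $M\to\infty$ proves the claim. Finally, $C_{\kappa_z}\le N(q,r)e^{2|\Im z|}$ by \eqref{eq_CZ} and the $L_q$-valued Calder\'on--Zygmund theorem \cite{BCP62}.
\end{proof}

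\subsection{Extension in one direction}
The next lemma will be applied once in $v$ and once in $t$. As in \cite[Section 3]{DR26}, we raise the exponent by a level set argument, lower it by duality, and then insert the weight. For $y\in\bR^n$ and $\beta\in(0,2]$, put
\[
G^\beta_h(y):=h\,(h^{1/\beta}+|y|)^{-n-\beta},\qquad h>0.
\]

\begin{lemma}\label{lem_ext}
Let $0<\beta_0\le\beta\le2$, and let $X$ be a separable reflexive Banach space. Let $(Q_\tau)_{\tau>0}$ be a strongly measurable semigroup acting consistently on the spaces $L_p(\bR^n;X)$, $1<p<\infty$. Assume that there is a measurable family of measures $\mu_\tau$, of mass at most $N_0$, such that
\begin{equation}\label{eq_dom}
\|Q_\tau f(y)\|_X\le(\mu_\tau*\|f\|_X)(y),\qquad\int_h^{2h}\mu_\tau(dy)\,\frac{d\tau}\tau\le N_0G_h^\beta(y)\,dy
\end{equation}
for all $\tau,h>0$. Let $0<\Re z\le1$ and $T:=e^{-2|\Im z|}\int_0^\infty\kappa_z(\tau)Q_\tau\,d\tau$. Suppose that $T$ has norm at most $N_0$ on $L_{p_0}(\bR^n;X)$ for some $p_0\in(1,\infty)$. Then for all $p\in(1,\infty)$ and $[\omega]_{A_p}\le K_0$, the norm of $T$ on $L_p(\bR^n,\omega\,dy;X)$ is at most $N(n,\beta_0,N_0,p_0,p,K_0)$.
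\end{lemma}

\begin{proof}
Write $\kappa:=e^{-2|\Im z|}\kappa_z$. Let $f$ be bounded with compact support, and set
\[
F:=\|Tf\|_X,\qquad H:=(\bM\|f\|_X^{p_0})^{1/p_0}.
\]

\textbf{Step 1.} We show that for every ball $B$ there is a function $F_B\ge0$ such that
\begin{equation}\label{eq_dec}
F\le F_B+N\inf_B\bM F\quad\text{a.e. in }B,\qquad\frac1{|B|}\int_BF_B\,dy\le N\inf_BH.
\end{equation}
Let $\rho$ be the radius of $B$ and $h:=\rho^\beta$. Fix a nonnegative $\chi\in C_c^\infty((1,2))$ with unit integral. Put $\chi_h:=h^{-1}\chi(\cdot/h)$ and $\cA:=\int\chi_h(\tau)Q_\tau\,d\tau$. By \eqref{eq_dom},
\[
\|\cA Tf\|_X\le NG^\beta_h*F\le N\inf_B\bM F\quad\text{in }B.
\]
So the first inequality in \eqref{eq_dec} holds with $F_B:=\|(1-\cA)Tf\|_X$.

Split $f=f_1+f_2$ with $f_1:=f1_{2B}$. Since $(1-\cA)T$ is bounded on $L_{p_0}(\bR^n;X)$, the average of $\|(1-\cA)Tf_1\|_X$ over $B$ is at most $N\inf_BH$.

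To treat $f_2$, we use the semigroup property to write
\[
(1-\cA)T=\int_0^\infty(\kappa-\chi_h*\kappa)(\tau)Q_\tau\,d\tau.
\]
We have
\[
\tau|(\kappa-\chi_h*\kappa)(\tau)|\le N\min\{1,h/\tau\}.
\]
For $\tau\ge4h$, this follows from the bound on $\kappa'$ in \eqref{eq_CZ}. For $\tau<4h$, it follows from $|\kappa|\le N/\tau$ and $|\chi_h*\kappa|\le\|\hat\chi_h\hat\kappa\|_{L_1}\le N/h$. Now use \eqref{eq_dom} on the intervals $(2^jh,2^{j+1}h)$, together with $G^\beta_{2^jh}(y)\le2^{j/2}\rho^{\beta/2}|y|^{-n-\beta/2}$. For $y\in B$ we get
\[
\|(1-\cA)Tf_2(y)\|_X\le N\sum_{j\in\bZ}2^{-|j|/2}\int_{|y'-y|>\rho}\frac{\rho^{\beta/2}\|f(y')\|_X}{|y'-y|^{n+\beta/2}}\,dy'\le N\inf_BH.
\]
This proves \eqref{eq_dec}.

\textbf{Step 2.} We prove the assertion for $p>p_0$ and $\omega\in A_{p/p_0}$. Since $\Re z>0$, the sum over $j\in\bZ$ of $\sup_{2^j\le\tau\le2^{j+1}}\tau|\kappa(\tau)|$ is finite. So \eqref{eq_dom} gives $F\le N(z)\bM\|f\|_X$, and in particular $\bM F\in L_p(\omega)$.

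Let $s>0$ and $\gamma\in(0,1)$. Let $I$ be a Whitney cube of $\{\bM F>s\}$ containing a point where $H\le\gamma s$. Choose a ball $B\supset3I$ of comparable size containing a point where $\bM F\le s$. The average of $F$ over any ball that meets $I$ and is not contained in $B$ is then at most $Ns$. By \eqref{eq_dec}, $F\le F_B+Ns$ in $B$. Hence, for a large constant $K$ independent of $\gamma$ and $s$,
\[
|I\cap\{\bM F>Ks\}|\le|\{\bM(F_B1_B)>s\}|\le N\gamma|I|.
\]
By the reverse H\"older inequality, there is $\varepsilon_0>0$ such that
\[
\omega(\{\bM F>Ks,\ H\le\gamma s\})\le N\gamma^{\varepsilon_0}\omega(\{\bM F>s\}).
\]
We integrate against $s^{p-1}ds$ and take $\gamma$ small. This gives
\[
\|F\|_{L_p(\omega)}\le\|\bM F\|_{L_p(\omega)}\le N\|H\|_{L_p(\omega)}\le N\|f\|_{L_p(\omega;X)}.
\]

\textbf{Step 3.} By duality, the adjoint semigroup satisfies \eqref{eq_dom} with $X^*$ and the reflected measures. Applying Step 2 with $\omega=1$ to $T$ and to $T^*$, we find that $T$ is bounded on $L_p(\bR^n;X)$ for every $p\in(1,\infty)$. Given $\omega\in A_p$, choose $p_1>1$, depending only on $n,p,K_0$, such that $\omega\in A_{p/p_1}$ with controlled characteristic. Step 2 with $p_1$ in place of $p_0$ finishes the proof.
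\end{proof}

\begin{proof}[Proof of Proposition \ref{prop_power}]
We start with $J_z$. Lebesgue measure is invariant for $(t-S_\tau,v+V_\tau)$, as one sees by integrating first in $v$ and then in $t$. Thus Lemma \ref{lem_transf} with $y=(t,v)$ gives the bound on $L_r(dt\,dv;L_q)$. With $F(t,v):=\|f(t,\cdot,v)\|_{L_q}$, we also have
\begin{equation}\label{eq_pt}
\|P_\tau f(t,\cdot,v)\|_{L_q}\le\bE F(t-S_\tau,v+V_\tau).
\end{equation}
In Case II, Lemma \ref{lem_density} bounds the right-hand side by
\begin{equation}\label{eq_pt2}
N\,\bE\int F(t-S_\tau,v+w)\,G_\tau^\sigma(w)\,dw.
\end{equation}

\emph{The velocity direction} (Case II only). Take $X:=L_r(dt;L_q)$. By \eqref{eq_pt2} and Minkowski's inequality, \eqref{eq_dom} holds in the variable $v$ with $\beta=\sigma$ and $\mu_\tau=NG_\tau^\sigma dw$. Lemma \ref{lem_ext} gives the bound on
\[
L_r(\omega_2dv;X)=L_r\big(dt;L_r(\omega_2dv;L_q)\big).
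\]

\emph{The time direction.} Take $X:=L_r(\omega_2dv;L_q)$. Then
\[
\|P_\tau f(t)\|_X\le N\,\bE\|f(t-S_\tau)\|_X.
\]
In Case I this follows from \eqref{eq_pt}, with $N=1$. In Case II it follows from \eqref{eq_pt2} and the weighted maximal theorem. By Lemma \ref{lem_sub}, \eqref{eq_dom} holds in the variable $t$ with $\beta=\alpha$. Lemma \ref{lem_ext} with $n=1$ and $p_0=r$ gives the bound on $\bL_{p,r,q,\omega}$. In Case I, none of the constants depends on $d$ or $\psi$.

Next let $A=1-\cL/\lambda$. For fixed $t$ we have $A^{-z}=\int\kappa_z(\tau)e^{\tau\cL_t}d\tau$, where $e^{\tau\cL_t}$ is the semigroup of a L\'evy process in $v$. Lemma \ref{lem_transf} with $y=v$ and $\xi_\tau=0$ gives the bound on $L_r(dv;L_q)$, uniformly in $t$. In Case II, Lemmas \ref{lem_density} and \ref{lem_ext} with $X=L_q$ add the weight $\omega_2$. It remains to integrate in $t$.

If $A=1-\cM/\lambda$, then $A^{-z}$ acts in $x$ only. Lemma \ref{lem_transf} with $y_\tau=y$ bounds it on $L_q(dx)$, which suffices.
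\end{proof}

\section{Proofs of Theorems \ref{thm_main} and \ref{thm_weight}}\label{sec_proof}

Let $\bX$ be one of the spaces in the two theorems. By Proposition \ref{prop_power}, $\lambda R_\lambda=J_1$ is bounded on $\bX$. For the odd space, this follows from the case $r=p$ by extrapolation in $v$. Set
\[
W:=\{u:\ u,\,D_vu,\,D_v^2u,\,Yu\in\bX\}.
\]
The next lemma is qualitative, and its constants do not enter \eqref{est_main}.

\begin{lemma}\label{lem_solve}
(i) $L$ is bounded from $W$ to $\bX$, and $C_c^\infty$ is dense in $W$.

(ii) If $f\in C_c^\infty$, then $R_\lambda f$ belongs to $W$ and solves \eqref{eq_main}.

(iii) Equation \eqref{eq_main} has at most one solution in $\bX$.
\end{lemma}

\begin{proof}
The operators $\bM_t$ and $\bM_v$ are bounded on $L_p(\omega_1;L_r(\omega_2))$ and on $L_r(\omega_2;L_p(\omega_1))$. This is clear for $p=r$ and follows in general by extrapolation. In particular, mollifications converge in $\bX$.

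(i) In Case I, the boundedness of $L$ follows from \eqref{eq_triplet}, Taylor's formula, and Minkowski's inequality. In Case II, these and the bound on $\nu_t$ give
\[
\|Lu\|_{L_q(dx)}\le N\sum_{j\le2}\bM_v\|D^j_vu\|_{L_q(dx)}.
\]

For the density, let $u\in W$ and let $\zeta$ denote standard cutoff functions. We multiply $u$ successively by $\zeta(v/R)$, $\zeta(x/R)$, and $\zeta(t/R)$, letting $R\to\infty$ each time. The first factor commutes with $Y$. The commutator of $Y$ with the second is $O(1/R)$, because the support is now bounded in $v$. For the third,
\[
\big\|[\partial_t^\alpha,\zeta(t/R)]u\big\|_{L_q(dx)}\le NR^{-\alpha}\bM_t\|u\|_{L_q(dx)}.
\]
So we may assume that $u$ has compact support. Mollification in $(t,x)$ commutes with $Y$ and $D_v$. After it, $\partial_t^\alpha u$ and $\nabla_xu$ belong to $\bX$ separately, and we can mollify in $v$.

(ii) Let $u:=R_\lambda f$. Since $D_vP_\tau f=P_\tau(D_v-\tau D_x)f$, each $D_v^ju$ is a linear combination of powers of $R_\lambda$ applied to derivatives of $f$. Hence $D_v^ju$ and $Lu$ belong to $\bX\cap L_2$.

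Let $P^0_\tau$ and $R_\lambda^0$ be the operators corresponding to $L=0$. In \eqref{eq_fourier}, we insert the identity
\[
e^{-\int_0^\tau\phi}=1-\int_0^\tau\phi(s)e^{-\int_s^\tau\phi}\,ds,\qquad\phi(s):=\psi_{t-S_s}(\eta+sk),
\]
and condition on $S_s$. This gives $P_\tau f=P_\tau^0f+\int_0^\tau P_s^0LP_{\tau-s}f\,ds$. Therefore $u=R^0_\lambda(f+Lu)$. Under the Fourier transform in $(t,x)$, the operator $R_\lambda^0$ is multiplication by $(\lambda+(i\xi)^\alpha+iv\cdot k)^{-1}$. So $(Y+\lambda)u=f+Lu\in\bX$.

(iii) The reflection $(t,x)\to(-t,-x)$ turns $Y^*-L^*$ into $Y-\tilde L$, where $\tilde L$ has symbol $\overline{\psi_{-t}}$ and satisfies the same assumption as $L$. By (i) and (ii), applied in the reflected dual space, $(Y^*-L^*+\lambda)C_c^\infty$ is dense in $\bX^*$. A solution with $f=0$ annihilates this set, so it vanishes.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm_main} and \ref{thm_weight}]
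\textbf{Step 1.} Let $\bX=\bL_{p,r,q,\omega}$. For small $\theta>0$, define $p_0,r_0,q_0$ and weights $\tilde\omega_1,\tilde\omega_2$ by
\begin{gather*}
\frac1p=\frac{1-\theta}{p_0}+\frac\theta2,\qquad\frac1r=\frac{1-\theta}{r_0}+\frac\theta2,\qquad\frac1q=\frac{1-\theta}{q_0}+\frac\theta2,\\
\tilde\omega_1:=\omega_1^{p_0/((1-\theta)p)},\qquad\tilde\omega_2:=\omega_2^{r_0/((1-\theta)r)}.
\end{gather*}
As $\theta\to0$, the new exponents tend to the old ones, and the powers of the weights tend to $1$. By the reverse H\"older inequality, we can fix $\theta$ so that $p_0,r_0,q_0\in(1,\infty)$, $\tilde\omega_1\in A_{p_0}$, and $\tilde\omega_2\in A_{r_0}$, with controlled characteristics. In Case I, we have $\tilde\omega_2=1$ and $\theta=\theta(p,q,r,K_0)$. With $\bX_0:=\bL_{p_0,r_0,q_0,\tilde\omega}$, the complex interpolation space $[\bX_0,L_2]_\theta$ is $\bX$, with equal norms.

\textbf{Step 2.} Let $A$ be as in Section \ref{sec_ext}, let $\varepsilon\in(0,1]$, and consider
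\[
\Phi_\varepsilon(z):=A^{z-\varepsilon}J_{z+\varepsilon},\qquad0\le\Re z\le1/\theta.
\]
The symbol $\phi$ of $A$ satisfies $1\le\Re\phi\le|\phi|\le\Theta_0/(\delta\lambda)$. Thus
\[
|\phi^{z-\varepsilon}|\le e^{\pi|\Im z|/2}\big(\Theta_0/(\delta\lambda)\big)^{\Re z+\varepsilon}.
\]
By Proposition \ref{prop_L2}, the norm of $\Phi_\varepsilon(z)$ on $L_2$ is at most $N(\varepsilon)e^{4|\Im z|}$ in a slightly larger strip. The family is analytic when paired with functions whose spectrum is bounded in $(k,\eta)$. These are dense, so $\Phi_\varepsilon$ is an analytic family on $L_2$.

On the two boundary lines, Propositions \ref{prop_power} and \ref{prop_L2} give
\[
\|\Phi_\varepsilon(is)\|_{\bX_0\to\bX_0}+\|\Phi_\varepsilon(1/\theta+is)\|_{L_2\to L_2}\le Ne^{4|s|},
\]
with $N$ independent of $\varepsilon$. We apply Stein's interpolation theorem for analytic families (see \cite{S56}, and \cite{BP61} for mixed norms) to the bounded family $e^{(z-1)^2}\Phi_\varepsilon(z)$. It yields
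\[
\|\Phi_\varepsilon(1)f\|_{\bX}\le N\|f\|_{\bX},\qquad f\in C_c^\infty.
\]

Let $\varepsilon\to0$. Then $J_{1+\varepsilon}f\to J_1f$ in $L_2$, and $\Phi_\varepsilon(1)f$ stays bounded in $L_2$ by Proposition \ref{prop_L2}. Pairing again with functions of bounded spectrum, we see that $\Phi_\varepsilon(1)f\to AJ_1f$ weakly in $L_2$. Hence $\|AJ_1f\|_{\bX}\le N\|f\|_{\bX}$.

With $u:=R_\lambda f$, the function $AJ_1f$ is $\lambda u-\cL u$ or $\lambda u-\cM u$. We already know that $\lambda\|u\|_{\bX}\le N\|f\|_{\bX}$, so this bounds $\cL u$ and $\cM u$. The choice $\cL=L$ and Lemma \ref{lem_solve} (ii) then bound $Yu$. Thus \eqref{est_main} holds for $f\in C_c^\infty$ and $u=R_\lambda f$.

\textbf{Step 3.} In Case II, the two mixed-norm spaces coincide when $r=p$. So the estimate of Step 2 carries over to $\fL_{r,p,q,\omega}$ by extrapolation in $v$. In all cases, the density of $C_c^\infty$ shows that $u=R_\lambda f$ is a solution satisfying \eqref{est_main} for every $f\in\bX$. It is unique by Lemma \ref{lem_solve} (iii). The last assertion of Theorem \ref{thm_main} holds because $S_\tau\ge0$.
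\end{proof}

\section{Proof of Theorem \ref{thm_var}}\label{sec_var}

We freeze the kernel along characteristics, as is done for Schauder estimates in \cite{HWZ20}. The frozen kernel is only measurable in time, which Theorems \ref{thm_main} and \ref{thm_weight} allow. The dependence on $v$ is handled by the Sobolev embedding argument of \cite{MP14} and, in case (b), by the extrapolation argument of \cite{DJK23}. After decreasing $\delta$, we may assume that $-\Lambda$ satisfies Assumptions \ref{as_stable} and \ref{as_var}.

We use the fractional Morrey inequality: if $d/q<s<1$, $B$ is a ball of radius $R$, and $g$ is continuous, then
\begin{equation}\label{eq_morrey}
\sup_{v',v''\in B}|g(v')-g(v'')|^q\le NR^{sq-d}\int_B\int_B\frac{|g(v')-g(v'')|^q}{|v'-v''|^{d+sq}}\,dv'dv''.
\end{equation}
For $\varepsilon\in(0,1)$, write $L^\mu=L^\mu_<+L^\mu_>$, where the two parts contain the jumps with $|w|<\varepsilon$ and $|w|\ge\varepsilon$. Put
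\[
\cC g(v):=\sup_{[\mu]\le1}\int\min\{1,|w|\}\,|g(v+w)-g(v)|\,|\mu|(dw).
\]

\begin{lemma}\label{lem_v}
In cases (a) and (b), let $\|\cdot\|$ be the norm of $L_q(\omega_2dv)$, and let $g\in C_c^\infty(\bR^d)$.

(i) $\|L^\mu g\|\le N[\mu]\|\Lambda g\|$.

(ii) For all $t,x,v_0$, with $N$ independent of $\varepsilon$,
\[
\Big\|\sup_{v'\in B_{2\varepsilon}(v_0)}\big|(L_<^{\nu_{t,x,v'}}-L_<^{\nu_{t,x,v_0}})g\big|\Big\|\le N\varepsilon^\vartheta\|\Lambda g\|.
\]

(iii) For every $\gamma>0$, $\|\cC g\|\le\gamma\|\Lambda g\|+N(\gamma)\|g\|$.
\end{lemma}

\begin{proof}
(i) This is known \cite{DR25,DJK23}, and it also follows from our theorems. We may assume that $\mu\ge0$ and $[\mu]=1$. Apply \eqref{est_main} with $L=-\Lambda$, $\cL=L^\mu-\Lambda$, $p=r=q$, and $\omega_1=1$ to $u=\zeta(t/R,x/R)g(v)$, where $\zeta$ is a cutoff function. Then let $R\to\infty$ and $\lambda\to0$.

(ii) Suppose first that $q>d/\vartheta$, and take $s\in(d/q,\vartheta)$. For fixed $v$, apply \eqref{eq_morrey} on $B=B_{2\varepsilon}(v_0)$ to the continuous function $v'\mapsto L_<^{\nu_{t,x,v'}}g(v)$. Then integrate against $\omega_2(v)dv$ and use (i). The $q$th power of the left-hand side of (ii) is at most
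\[
N\varepsilon^{sq-d}\int_B\int_B|v'-v''|^{(\vartheta-s)q-d}dv'dv''\,\|\Lambda g\|^q\le N\varepsilon^{\vartheta q}\|\Lambda g\|^q.
\]
In case (b) this holds for all $A_q$ weights, so extrapolation gives every $q\in(1,\infty)$.

(iii) Let $O_Rg(v)$ be the supremum in case (a), and the average in case (b), of $|g(v+w)-g(v)|$ over $w\in B_R$. Then
\[
\cC g\le N\sum_{j\in\bZ}\min\{1,2^j\}2^{-j\sigma}O_{2^j}g.
\]
Take $s$ with $\max\{0,\sigma-1\}<s<\min\{1,\sigma\}$, and also $s>d/q$ in case (a). By Young's inequality, it suffices to prove
\begin{equation}\label{eq_osc}
\|O_Rg\|\le NR^s\|\Lambda g\|^{s/\sigma}\|g\|^{1-s/\sigma}.
\end{equation}

In case (a), integrating \eqref{eq_morrey} over the center of $B$ gives $\|O_Rg\|\le NR^s[g]_{W^s_q}$. Then \eqref{eq_osc} follows from the embedding $H^\sigma_q\subset W_q^s$ and scaling.

In case (b), write $g=I_s*(-\Delta)^{s/2}g$, where $I_s$ is the Riesz kernel. The average of $|I_s(v+w)-I_s(v)|$ over $w\in B_R$ is at most $N|v|^{s-d}\min\{1,R/|v|\}$. Hence $O_Rg\le NR^s\bM(-\Delta)^{s/2}g$. Then \eqref{eq_osc} follows from the weighted Mikhlin theorem for the multiplier $|\eta|^s/(1+|\eta|^\sigma)$ and scaling.
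\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_var}]
\textbf{Step 1.} Let $p=q$, $u\in C_c^\infty$, and $f:=Yu-Lu+\lambda u$. We write $\|\cdot\|$ for the norm of $\bX$. Fix $0\neq\zeta\in C_c^\infty(B_1\times B_1)$. For $y=(x_0,v_0)\in\bR^{2d}$, set
\[
\zeta_y:=\zeta\Big(\frac{x-x_0-tv_0}\varepsilon,\frac{v-v_0}\varepsilon\Big),\qquad u_y:=\zeta_yu,\qquad L^y:=L^{\nu_{t,x_0+tv_0,v_0}}.
\]
Let $\chi_y$ be the indicator of $\{|x-x_0-tv_0|<\varepsilon,\ |v-v_0|<2\varepsilon\}$, and let $U:=|u|+\cC u$. Then $|Y\zeta_y|\le N\chi_y$. The integrals $\int|\zeta_y|^qdy$ and $\int\chi_y\,dy$ are positive constants independent of $(t,x,v)$.

By the symmetry of the measure,
\[
L_<u_y=\zeta_yL_<u+uL_<\zeta_y+\int_{B_\varepsilon}\big(\zeta_y(v+w)-\zeta_y(v)\big)\big(u(v+w)-u(v)\big)\nu_{t,x,v}(dw).
\]
Also $|L_>u|\le N\varepsilon^{-1}\cC u$. Therefore
\begin{equation}\label{eq_comm}
|\zeta_yLu-L_<u_y|\le N(\varepsilon)\chi_yU,
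\end{equation}
and the same holds for $\Lambda$. The large-jump parts of $L^y$ and $\Lambda$ are bounded on $\bX$, by Minkowski's inequality in case (a) and by the maximal theorem in case (b). Hence
\begin{equation}\label{eq_comm2}
\|L^y_>u_y\|+\|\zeta_y\Lambda u-\Lambda u_y\|\le N(\varepsilon)\|\chi_yU\|.
\end{equation}
The function $(L_<-L^y_<)u_y$ vanishes where $\chi_y=0$. We insert the measure $\nu_{t,x,v_0}$ and use Lemma \ref{lem_v} (i), (ii) for each $(t,x)$. This gives
\begin{equation}\label{eq_small}
\|(L_<-L_<^y)u_y\|\le N\big(\varepsilon^\vartheta+\varpi(\varepsilon)\big)\|\Lambda u_y\|,
\end{equation}
with $N$ independent of $\varepsilon$.

Now $u_y$ satisfies
\[
(Y-L^y+\lambda)u_y=\zeta_yf+uY\zeta_y+(\zeta_yLu-L_<u_y)+(L_<-L^y_<)u_y-L_>^yu_y.
\]
The symbol of $L^y$ is real and comparable to $|\eta|^\sigma$, uniformly in $t$ and $y$. So Theorem \ref{thm_main} applies in case (a), and Theorem \ref{thm_weight} applies in case (b). We fix $\varepsilon$ so small that the term \eqref{eq_small} is absorbed. Using \eqref{eq_comm} and \eqref{eq_comm2}, we obtain
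\[
\|\zeta_y\Lambda u\|+\lambda\|\zeta_yu\|\le N\|\zeta_yf\|+N\|\chi_yU\|.
\]
Similarly, \eqref{eq_comm}--\eqref{eq_small} and Lemma \ref{lem_v} (i) give
\[
\|\zeta_yLu\|\le N\|\zeta_y\Lambda u\|+N\|\chi_yU\|.
\]
Raise both inequalities to the power $q$, integrate in $y$, and use Lemma \ref{lem_v} (iii). For $\lambda\ge\lambda_0$, with $\lambda_0\ge1$ large, this yields
\[
\|\Lambda u\|+\lambda\|u\|\le N\|f\|,\qquad\|Lu\|\le N(\|\Lambda u\|+\|u\|).
\]
The equation then bounds $Yu$, and \eqref{est_main} with $L=-\Lambda$ gives the regularity in $x$. This proves \eqref{est_var} for $p=q$ and $u\in C_c^\infty$.

\textbf{Step 2.} By extrapolation in $t$, both \eqref{est_var} and the bound on $Lu$ hold for all $p\in(1,\infty)$ and $u\in C_c^\infty$. By Theorems \ref{thm_main} and \ref{thm_weight}, $Y+\Lambda+\lambda$ is an isomorphism from $\bH$ onto $\bX$. Together with Lemma \ref{lem_solve} (i), (ii), this shows that $C_c^\infty$ is dense in $\bH$. So both estimates extend to $\bH$. Finally, Assumption \ref{as_var} is preserved under convex combinations of $L$ and $-\Lambda$. The method of continuity gives the solvability.
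\end{proof}

\appendix

\section{Auxiliary results}\label{sec_app}

The first lemma is the kernel bound used in the time direction.

\begin{lemma}\label{lem_sub}
Let $\alpha\in[\alpha_0,1]$, and let $\mu_\tau$ be the law of $S_\tau$. Then for all $h>0$,
\[
\int_h^{2h}\mu_\tau(dt)\,\frac{d\tau}\tau\le N(\alpha_0)G_h^\alpha(t)\,dt.
\]
\end{lemma}

\begin{proof}
Since $S_\tau$ has the law of $\tau^{1/\alpha}S_1$, we may take $h=1$. The left-hand side then has the density $\alpha t^{-1}\bP(2^{-1/\alpha}t\le S_1\le t)$ on $(0,\infty)$. Chebyshev's inequality, applied to $e^{-S_1/t}$ and to $1-e^{-S_1/t}$, gives
\[
\bP(S_1\le t)\le e^{1-t^{-\alpha}},\qquad\bP(S_1\ge t)\le2t^{-\alpha}.
\]
So the density is at most $N(\alpha_0)(1+t)^{-1-\alpha}$.
\end{proof}

The bound in the velocity direction follows from the standard separation of small and large jumps.

\begin{lemma}\label{lem_density}
Let Assumption \ref{as_stable} hold with $\sigma\ge\sigma_0$, and let $t(\cdot)$ be a Borel function. The probability measure with characteristic function $\exp(-\int_0^\tau\psi_{t(s)}(\eta)\,ds)$ has a density bounded by $N(d,\delta,\sigma_0)G^\sigma_\tau$.
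\end{lemma}

\begin{proof}
The L\'evy symbol $\phi(\eta):=\int_0^\tau\psi_{t(s)}(\tau^{-1/\sigma}\eta)\,ds$ again satisfies Assumption \ref{as_stable}. By scaling, it suffices to bound the density corresponding to $e^{-\phi}$ by $NG$, where $G:=G_1^\sigma$.

Let $\nu'$ be the restriction of the L\'evy measure of $\phi$ to $\{|w|>1\}$, and put
\[
\phi_1(\eta):=\phi(\eta)-\int(1-e^{i\eta\cdot w})\,\nu'(dw).
\]
Then $\Re\phi_1\ge\delta|\eta|^\sigma-N$. By \eqref{eq_triplet}, $|D^j\phi_1|\le N(j)(1+|\eta|)$ for $j\ge1$. Thus $e^{-\phi_1}$ lies in a bounded subset of the Schwartz space, and the corresponding density satisfies $p_1\le NG$. The full density is
\[
e^{-\nu'(\bR^d)}\sum_{j\ge0}\frac{p_1*(\nu')^{*j}}{j!}.
\]
Since $\nu'\le NG\,dw$ and $G*G\le NG$, it is at most $NG$.
\end{proof}

We finish with the optimality of Theorem \ref{thm_main}.

\begin{proposition}\label{prop_sharp}
(i) Let $\alpha=1$, and let $L$ be a time-independent L\'evy operator with symbol $\phi$. If $\|Lu\|_{L_2}\le N_0\|Yu-Lu\|_{L_2}$ for all Schwartz functions $u$, then $|\phi|\le N_0\Re\phi$. Thus Assumption \ref{as_gen} holds with $\psi=\Re\phi$ and some $\delta>0$.

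(ii) Let $L$ satisfy Assumption \ref{as_gen}, and let $\cM$ be a L\'evy operator in $x$ with symbol $m$. If $\|\cM u\|_{L_2}\le N_0\|Yu-Lu\|_{L_2}$ for all Schwartz functions $u$, then $|m|\le N(N_0,\delta)\Psi$.
\end{proposition}

\begin{proof}
We test with functions whose Fourier transform in all variables is $g_1(\xi)g_2(k)g_3(\eta)$, where each $g_i\in C_c^\infty$ is normalized in $L_2$.

(i) Concentrate $g_1$ at $-\Im\phi(\eta_0)$ and $g_2$ at $0$, and then concentrate $g_3$ at $\eta_0$. In the limit, $|\phi(\eta_0)|\le N_0\Re\phi(\eta_0)$.

(ii) Since $m(0)=0$, we may fix $k\ne0$. Concentrate $g_1$ at $0$ and $g_2$ at $k$, and use $|\psi_t|\le\delta^{-1}\psi$. We obtain
\[
|m(k)|\le N_0\big(\|k\cdot\nabla g_3\|_{L_2}+\delta^{-1}\|\psi g_3\|_{L_2}\big).
\]
Take $g_3(sk+\eta')=\chi(s/\tau)g_4(\eta')$ for $\eta'\perp k$, with a fixed nonzero $\chi\in C_c^\infty((0,1))$, and concentrate $g_4$ at $0$. This gives
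\[
|m(k)|\le N\Big(\frac1\tau+\max_{0\le s\le\tau}\psi(sk)\Big).
\]
Now use Lemma \ref{lem_avg} and take the infimum over $\tau$.
\end{proof}

\end{document}
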